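\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of exponential local energy decay]{A short proof of exponential local energy decay for the wave equation with $L^\infty$ electric and magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Larra\'in-Hubach, Shapiro and Vodev on the exponential decay of local energy for waves with exponentially decaying $L^\infty$ electric and magnetic potentials. The resolvent bounds come from one multiplier identity with explicit weights, and the time decay from one contour deformation. The argument also improves the theorem. The low-frequency cutoff can rise from $0$ to $1$ on a fixed interval with the decay remaining exponential, and magnetic potentials in the plane are allowed.
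\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal O\subset\R^d$, $d\ge2$, be a smoothly bounded open set, bounded and possibly empty, whose exterior $\Omega=\R^d\setminus\overline{\mathcal O}$ is connected. We consider
\begin{equation*}
P=(i\nabla+b(x))^2+V(x),
\end{equation*}
the self-adjoint operator on $L^2(\Omega)$ defined by its quadratic form on $H^1_0(\Omega)$. The potentials are real and measurable, and for some $C,c>0$ they satisfy
\begin{equation}\label{decay}
|V(x)|+|b(x)|\le Ce^{-c\langle x\rangle},\qquad \langle x\rangle=(1+|x|^2)^{1/2}.
\end{equation}
We assume $P\ge0$. Our subject is the local decay of
\begin{equation*}
u(t)=\cos(t\sqrt P)f_1+P^{-1/2}\sin(t\sqrt P)f_2,
\end{equation*}
the solution of $(\partial_t^2+P)u=0$ with Cauchy data $(f_1,f_2)$.

For smooth, compactly supported, non-trapping perturbations in odd dimensions, exponential decay of the local energy is classical \cite{LMP,Va}. Bounded potentials with exponential tails were treated by Larra\'in-Hubach, Shapiro and Vodev \cite{LSV1}. Our aim is a much shorter proof of their main theorem.

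Put $\mu=e^{-c\langle x\rangle/2}$. We write $\|\cdot\|$ for the norm of $L^2$ and of operators on $L^2$, and $\|\cdot\|_1$ for the operator norm $H^1_0(\Omega)\to L^2(\Omega)$. There are two cases:

a) $\mathcal O=\emptyset$;

b) $\mathcal O\ne\emptyset$, $b\equiv0$, and the Dirichlet Laplacian $\widetilde P=-\Delta$ on $\Omega$ satisfies
\begin{equation}\label{nontrap}
\|\chi(\widetilde P-\lambda^2)^{-1}\chi\|\le C\lambda^{-1},\qquad\lambda\ge\lambda_0,
\end{equation}
for some $C,\lambda_0>0$ and some $\chi\in C_0^\infty(\R^d;[0,1])$ equal to $1$ near $\overline{\mathcal O}$.

\noindent The operator in the non-trapping condition \eqref{nontrap} is the limit in norm from $\Im\lambda<0$. To reach zero frequency we use one more condition: for some $C,\delta_0,\varepsilon_0>0$,
\begin{equation}\label{low}
\|\mu(P-\lambda^2\pm i\varepsilon)^{-1}\mu\|\le C,\qquad 0<\lambda\le\delta_0,\quad0<\varepsilon\le\varepsilon_0.
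\end{equation}

\begin{Theorem}\label{main}
Assume \eqref{decay}, $P\ge0$, and either a) or b). Given $\delta>0$, there are constants $C_1,c_1>0$ and functions $\psi_{\delta,t}\in C^\infty(\R;[0,1])$, with $\psi_{\delta,t}(\sigma)=0$ for $\sigma\le\delta$ and $\psi_{\delta,t}(\sigma)=1$ for $\sigma\ge2\delta$, such that for all $t\ge1$
\begin{align}
\|\mu\cos(t\sqrt P)\psi_{\delta,t}(\sqrt P)\mu\|
+\sum_{\ell=0}^1\|\mu\nabla^\ell P^{-1/2}\sin(t\sqrt P)\psi_{\delta,t}(\sqrt P)\mu\|&\le C_1e^{-c_1t},\label{est1}\\
\|\mu P^{1/2}\sin(t\sqrt P)\psi_{\delta,t}(\sqrt P)\mu\|_1
+\sum_{\ell=0}^1\|\mu\nabla^\ell\cos(t\sqrt P)\psi_{\delta,t}(\sqrt P)\mu\|_1&\le C_1e^{-c_1t}.\label{est2}
\end{align}
If $d$ is odd and \eqref{low} holds, both estimates are also true with $1$ in place of $\psi_{\delta,t}$.
\end{Theorem}

\begin{rem}
This contains all three assertions of \cite[Theorem 1.1]{LSV1}. There, the rate $e^{-c_1t}$ is obtained with a cutoff equal to $1$ for $\sigma\ge\delta\ln t+C_\delta$, and the rate $e^{-c_1t/\ln t}$ with a cutoff equal to $1$ for $\sigma\ge2\delta$. Our $\psi_{\delta,t}$ serves for both. Condition \eqref{low} is the term without gradient in \cite[(1.6)]{LSV1}. Case a) with $d=2$ is left open in \cite{LSV1}.

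The data space for \eqref{est2} is written $H^1(\Omega)$ in \cite{LSV1}, where the proof treats the form domain $H^1_0(\Omega)$. The boundary condition cannot be dropped: outside a ball in $\R^3$, with $V=0$, radial data with non-zero trace produce a travelling jump.
\end{rem}

As in \cite{LSV1}, we pass from a Carleman estimate to resolvent bounds, then to analytic continuation, and then to decay. The sequel \cite{LSV2}, on subexponential tails, takes its real-axis bounds and its strategy for time decay from \cite{LSV1}. A related passage from resolvent bounds to wave expansions is given in \cite{CDY}. We simplify each step as follows.

Section \ref{s:carleman} proves the Carleman estimate with weights given by one formula and without separation of variables. The use of a bounded weight together with a bounded phase goes back to Cardoso and Vodev \cite{CV} and Datchev \cite{D}, and our weights are a closed-form substitute for those of \cite{LSV1}. The multiplier is of Morawetz type \cite{M}. Mero\~no, Potenciano-Machado and Salo \cite{MPS} used such a multiplier to include $d=2$ at high frequency. The idea of treating rough $b$ by shifting the estimate to $H^{-1}$ is due to Vodev \cite{V1}; here the shift takes one application of Agmon's identity \cite{A2}.

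Section \ref{s:real} deduces the resolvent bound in both cases from a single inequality. For obstacles, a compactness argument replaces Carleman estimates at the boundary. Section \ref{s:cont} continues the resolvent by one Neumann series, using Vodev's identity \cite{V2}, which also appears in \cite{LSV1}. No Fredholm theory is needed. The free resolvent is continued in Appendix \ref{s:free} by a trace inequality, in the spirit of \cite{A1}, without Hankel functions.

The largest saving is in Section \ref{s:time}. The factorization \eqref{factor} shows that matrix elements of the spectral density are \emph{absolutely integrable} on horizontal lines, with no loss of derivatives. Decay then follows by moving a contour. This replaces the derivative bounds of all orders, the divided differences, the energy inequalities and the Helffer--Sj\"ostrand argument of \cite[Sections 6, 7]{LSV1}. The factorization combines the conjugation of Combes and Thomas \cite{CT} with the square integrability of resolvents that underlies the Gearhart--Pr\"uss theorem \cite[Section V.1]{EN}. Gaussian frequency localization is familiar from work on logarithmic decay \cite{B}.

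Apart from textbook spectral and Sobolev space theory, we use only the classical unique continuation theorem, stated in Section \ref{s:real}. We do not reprove the results of \cite{LSV1} on short-range potentials or its sufficient conditions for \eqref{low}, since Theorem \ref{main} does not need them.

\section{A Carleman estimate}\label{s:carleman}

For $k\ge1$, let $H^1_k$ be $H^1_0(\Omega)$ or $H^1(\R^d)$ with the norm $(\|\nabla u\|^2+k^2\|u\|^2)^{1/2}$, and let $H^{-1}_k$ be its dual under the $L^2$ pairing. Then $\|f\|_{H^{-1}_k}\le k^{-1}\|f\|$ and $\|\nabla\cdot F\|_{H^{-1}_k}\le\|F\|$. Hence, if $|a_1|+|a_2|\lesssim1$ and $|a_0|\lesssim k$,
\begin{equation}\label{first}
\|\nabla\cdot(a_1u)+a_2\cdot\nabla u+a_0u\|_{H^{-1}_k}\lesssim k^{-1}\|u\|_{H^1_k}.
\end{equation}
We regard $P$ also as a map $H^1_k\to H^{-1}_k$. If $\Phi$ is real, Lipschitz and bounded above, expanding the quadratic form gives Agmon's identity
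\begin{equation}\label{agmon}
\Re\langle Pu,e^{2\Phi}u\rangle=\|(i\nabla+b)(e^\Phi u)\|^2+\langle(V-|\nabla\Phi|^2)e^\Phi u,e^\Phi u\rangle .
\end{equation}

Let $r=|x|$ and $\rho=1+r$. For $\tau\ge1$ define
\begin{equation*}
y=1+\tau^{-3}r,\qquad w=\frac ry,\qquad \varphi'(r)=\frac{\tau}{\rho^{1/2}y},\qquad\varphi(0)=0.
\end{equation*}
For each $\tau$, the functions $w$ and $\varphi$ are bounded, and $0<\varphi'\le\tau$. Throughout this section $\delta>0$ is fixed and
\begin{equation*}
z=\lambda^2+i\varepsilon,\qquad\lambda\ge\delta,\qquad0<|\varepsilon|\le1,\qquad k=\lambda+\tau.
\end{equation*}
Constants are independent of $\lambda$ and $\varepsilon$, and only those written $C_\tau$ depend on $\tau$.

\begin{lemma}\label{carleman}
For large $\tau$ and all $u\in H^2(\R^d)$ with $\rho(\Delta+z)u\in L^2$,
\begin{equation*}
\|\rho^{-2}e^\varphi u\|_{H^1_k}^2\le C\tau^{-1}\|\rho e^\varphi(\Delta+z)u\|^2+C_\tau|\varepsilon|\,\|u\|\,\|u\|_{H^1}.
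\end{equation*}
\end{lemma}

\begin{proof}
We may assume $u\in C_0^\infty$. Indeed, we can cut off at $r\sim n$ and mollify, and $\rho$ times the commutator term tends to zero in $L^2$ as $n\to\infty$. Put $v=e^\varphi u$ and $D=\partial_r+\frac{d-1}{2r}$. Then
\begin{equation}\label{conj}
f:=-e^\varphi(\Delta+z)u=-\Delta v-(\lambda^2+\varphi'^2)v+2\varphi'Dv+(\varphi''-i\varepsilon)v .
\end{equation}
We pair this with $2wDv$ and take real parts. Since $d\ge2$ and $v$, $\nabla v$ are bounded, the integrations by parts below have no boundary term at the origin.

Write $wD=X\cdot\nabla+q$, where $X=x/y$ and $q=(d-1)/(2y)$. Then
\begin{equation*}
2\Re\langle-\Delta v,wDv\rangle=\int2\Re\sum_{j,l}\partial_jX_l\,\partial_jv\,\overline{\partial_lv}+(2q-\nabla\cdot X)|\nabla v|^2-(\Delta q)|v|^2 .
\end{equation*}
The symmetric matrix $(\partial_jX_l)$ has radial eigenvalue $w'=y^{-2}$ and tangential eigenvalue $y^{-1}\ge y^{-2}$. So $2q-\nabla\cdot X=-y^{-2}$. As $q$ is decreasing, $\Delta q\le q''\le(d-1)\tau^{-6}y^{-2}$. Therefore
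\begin{equation}\label{mor1}
2\Re\langle-\Delta v,wDv\rangle\ge\int y^{-2}\big(|\nabla v|^2-(d-1)\tau^{-6}|v|^2\big).
\end{equation}
Next, $2\Re(v\overline{Dv})=r^{1-d}\partial_r(r^{d-1}|v|^2)$, so
\begin{equation}\label{mor2}
-2\Re\langle(\lambda^2+\varphi'^2)v,wDv\rangle=\int\big(\lambda^2y^{-2}+(w\varphi'^2)'\big)|v|^2 .
\end{equation}
The third term of \eqref{conj} contributes $4\int w\varphi'|Dv|^2$. Half of this absorbs the terms in $Dv$ that arise from
\begin{equation*}
2w\big(|f|+|\varphi''v|\big)|Dv|\le2w\varphi'|Dv|^2+\frac{w}{\varphi'}\big(|f|^2+|\varphi''v|^2\big).
\end{equation*}

It remains to compare the weights. Let $s=\tau/\rho$. Since $w\varphi'^2=\tau^2r\rho^{-1}y^{-3}$ and $s^2(1-y^{-1})\le\tau^{-1}$,
\begin{equation*}
(w\varphi'^2)'=s^2y^{-3}-3\tau^{-1}r\rho^{-1}y^{-4}\ge(s^2-4\tau^{-1})y^{-2}.
\end{equation*}
Also $w/\varphi'\le\tau^{-1}\rho^2$, and $|\varphi''|\le2\varphi'/\rho$ gives
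\begin{equation*}
w\varphi''^2/\varphi'\le4\tau\rho^{-3/2}y^{-2}=4\tau^{-1/2}s^{3/2}y^{-2}\le4\tau^{-1/2}(1+s^2)y^{-2}.
\end{equation*}
Together with \eqref{mor1} and \eqref{mor2}, these bounds yield
\begin{equation*}
\int y^{-2}\Big(|\nabla v|^2+\big(\lambda^2+s^2-C\tau^{-1/2}(1+s^2)\big)|v|^2\Big)\le\tau^{-1}\|\rho f\|^2+2|\varepsilon|\,\|v\|\,\|wDv\|.
\end{equation*}
Since $\lambda\ge\delta$, for large $\tau$ the inner coefficient of $|v|^2$ is at least $(\lambda^2+s^2)/2\ge k^2/(4\rho^2)$. The lemma follows, because $y\le\rho$ and $\|wDv\|\le C_\tau\|u\|_{H^1}$.
\end{proof}

In case a), put $\chi=0$ and $J=1$. In case b), fix $J\in C^\infty(\R^d;[0,1])$ with $J=0$ near $\overline{\mathcal O}$ and $\chi=1$ on the support of $1-J$.

\begin{prop}\label{apriori}
For large $\tau$ and all $u\in H^1_0(\Omega)$ such that $f=(P-z)u\in\mu L^2$,
\begin{equation}\label{eq:apriori}
\|\rho^{-2}e^\varphi Ju\|\le C\|e^\varphi\chi u\|+C_\tau\big(k^{-1}\|\mu^{-1}f\|+(|\varepsilon|/k)^{1/2}\|u\|\big).
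\end{equation}
\end{prop}

\begin{proof}
Let $U=Ju\in H^1(\R^d)$, $N=\|\rho^{-2}e^\varphi U\|_{H^1_k}$ and $\Phi=\varphi+\log\rho$. Then $N<\infty$ and $|\nabla\Phi|\le2k$. We have
\begin{equation*}
g:=-(\Delta+z)U=Jf-WU-2\nabla\cdot(u\nabla J)+u\Delta J,
\end{equation*}
where $WU=i\nabla\cdot(bU)+ib\cdot\nabla U+(|b|^2+V)U$. By \eqref{decay}, the estimate \eqref{first} applies to the operator $e^\Phi We^{-\varphi}\rho^2$. Hence
\begin{equation}\label{source}
k\|e^\Phi g\|_{H^{-1}_k}\le CN+Ck\|e^\varphi\chi u\|+C_\tau\|\mu^{-1}f\|.
\end{equation}
Split $U=U_1+U_2$, where
\begin{equation*}
U_1=(9k^2+z)(9k^2-\Delta)^{-1}U,\qquad U_2=(9k^2-\Delta)^{-1}g.
\end{equation*}
Apply \eqref{agmon} to $-\Delta$ and $U_2$ with the phase $\Phi_n=\min(\Phi,n)$. This gives
\begin{equation*}
\|e^{\Phi_n}U_2\|_{H^1_k}^2\le\Re\langle g,e^{2\Phi_n}U_2\rangle\le C\|e^\Phi g\|_{H^{-1}_k}\|e^{\Phi_n}U_2\|_{H^1_k}.
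\end{equation*}
Letting $n\to\infty$, we get $\|e^\Phi U_2\|_{H^1_k}\le C\|e^\Phi g\|_{H^{-1}_k}$.

The function $U_1$ lies in $H^2$ and satisfies $\|U_1\|\,\|U_1\|_{H^1}\le Ck\|u\|^2$ and $-(\Delta+z)U_1=(9k^2+z)U_2$. We apply Lemma \ref{carleman} to $U_1$ and add the bound for $U_2$. Since $\tau^{-1/2}k\ge1$, the result is
\begin{equation*}
N\le C\tau^{-1/2}k\|e^\Phi g\|_{H^{-1}_k}+C_\tau(|\varepsilon|k)^{1/2}\|u\|.
\end{equation*}
Insert \eqref{source}, absorb $C\tau^{-1/2}N$ into the left side, and divide by $k$.
\end{proof}

\section{Resolvent bounds on the real axis}\label{s:real}

Taking $e^\Phi=\mu$ in \eqref{agmon} gives, for $u\in H^1_0(\Omega)$, $k\ge1$ and $|z|\lesssim k^2$,
\begin{equation}\label{elliptic}
\|\mu u\|_{H^1_k}\lesssim k\|\mu u\|+\|\mu(P-z)u\|_{H^{-1}_k}.
\end{equation}
In case b) we also use unique continuation \cite[Theorem XIII.63]{RS}: \emph{if $u\in H^2_{\rm loc}$ satisfies $|\Delta u|\le C|u|$ almost everywhere in a connected open set, and vanishes on a non-empty open subset, then $u\equiv0$.}

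\begin{Theorem}\label{lap}
Given $\delta>0$, there is $C>0$ such that
\begin{equation}\label{eq:lap}
\limsup_{\varepsilon\to0}\|\mu(P-\lambda^2-i\varepsilon)^{-1}\mu\|\le C\lambda^{-1},\qquad\lambda\ge\delta.
\end{equation}
\end{Theorem}

\begin{proof}
Let $u$, $f$, $z$ be as in Proposition \ref{apriori}. Since $P$ is symmetric,
\begin{equation}\label{flux}
|\varepsilon|\,\|u\|^2=|\Im\langle f,u\rangle|\le\|\mu^{-1}f\|\,\|\mu u\|.
\end{equation}
Fix a large $\tau$ and insert \eqref{flux} into \eqref{eq:apriori}. As $\mu\lesssim\rho^{-2}$ and $0\le1-J\le\chi$, Young's inequality gives
\begin{equation}\label{key}
\|\mu u\|\lesssim\lambda^{-1}\|\mu^{-1}f\|+\|\chi u\|.
\end{equation}
In case a) we have $\chi=0$, and the proof is complete.

In case b), first let $\lambda$ be large, and put $\widetilde R=(\widetilde P-z)^{-1}$. Applying \eqref{key} with $V=0$, once at $z$ and once at $\bar z$, we get
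\begin{equation*}
\|\mu\widetilde R\mu\|\lesssim\lambda^{-1}+\|\chi\widetilde R\mu\|=\lambda^{-1}+\|\mu\widetilde R^*\chi\|\lesssim\lambda^{-1}+\|\chi\widetilde R\chi\|.
\end{equation*}
By \eqref{nontrap}, this is $O(\lambda^{-1})$ as $\varepsilon\to0$. Since $\mu^{-2}V$ is bounded, the identity $(P-z)^{-1}=\widetilde R-\widetilde RV(P-z)^{-1}$ gives \eqref{eq:lap} for all $\lambda$ beyond some $\lambda_1$.

Suppose that \eqref{eq:lap} fails on $[\delta,\lambda_1]$. Then there are $z_n=\lambda_n^2+i\varepsilon_n\to\lambda^2$, with $\lambda_n\in[\delta,\lambda_1]$, and $u_n\in H^1_0(\Omega)$ such that
\begin{equation*}
\|\mu u_n\|=1,\qquad\|\mu^{-1}(P-z_n)u_n\|\to0.
\end{equation*}
By \eqref{elliptic} and Rellich's theorem, along a subsequence $\mu u_n\rightharpoonup\mu u$ in $H^1_0(\Omega)$ and $\chi u_n\to\chi u$ in $L^2$. The limit solves $(-\Delta+V-\lambda^2)u=0$, so $u\in H^2_{\rm loc}(\Omega)$. By \eqref{key}, $u\ne0$. By \eqref{flux}, $|\varepsilon_n|\|u_n\|^2\to0$. Passing to the limit in \eqref{eq:apriori} therefore gives
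\begin{equation*}
\|\rho^{-2}e^\varphi Ju\|\le C\|e^\varphi\chi u\|\qquad\text{for every large }\tau.
\end{equation*}
Let $\chi$ be supported in $\{r\le a\}$. Since $\varphi(a+1)-\varphi(a)\to\infty$ as $\tau\to\infty$, we conclude that $u=0$ for $r>a+1$. Unique continuation gives $u\equiv0$, a contradiction.
\end{proof}

\section{Analytic continuation of the spectral density}\label{s:cont}

For $\Im\lambda<0$, put $R(\lambda)=(P-\lambda^2)^{-1}$ and $T(\lambda)=\mu R(\lambda)\mu$. Let $R_0$ and $T_0$ be the corresponding operators for $P_0=-\Delta$ on $\R^d$. The following fact is proved in Appendix \ref{s:free}.

\begin{lemma}\label{free}
Given $\delta>0$, there are $\gamma,C>0$ with the following property. Let $\sigma_0\ge\delta$, or let $\sigma_0=0$ and $d$ be odd, and put $k=1+\sigma_0$. Then $T_0$ continues holomorphically to $|\lambda-\sigma_0|<\gamma$, and there $\|T_0(\lambda)\|_{H^{-1}_k\to H^1_k}\le Ck$.
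\end{lemma}

\begin{prop}\label{cont}
Lemma \ref{free} holds with $T$ in place of $T_0$, provided \eqref{low} is assumed when $\sigma_0=0$.
\end{prop}

\begin{proof}
By Theorem \ref{lap} or \eqref{low}, there are points $\zeta$ arbitrarily close to $\sigma_0$ with $\Im\zeta<0$ and $\|T(\zeta)\|\lesssim k^{-1}$. By \eqref{elliptic}, both $T(\zeta)$ and its adjoint are $O(1)$ from $L^2$ to $H^1_k$. By duality $T(\zeta)$ is $O(1)$ from $H^{-1}_k$ to $L^2$, and \eqref{elliptic} once more gives
\begin{equation}\label{base}
\|T(\zeta)\|_{H^{-1}_k\to H^1_k}\lesssim k.
\end{equation}

Write $PJ-JP_0=\mu Q\mu$ and $1-J^2=\mu S\mu$. By \eqref{decay}, $Q$ is a first order operator as in \eqref{first}, so $Q$ and $Q^*$ are $O(k^{-1})$ from $H^1_k$ to $H^{-1}_k$. The function $S$ is bounded, so it is $O(k^{-2})$ between the same spaces. For $\Im\lambda<0$, the definition of $Q$ gives
\begin{equation*}
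\mu R(\zeta)J=(J-T(\zeta)Q)\mu R_0(\zeta),\qquad JR(\lambda)\mu=R_0(\lambda)\mu(J-Q^*T(\lambda)).
\end{equation*}
Insert $1=\mu S\mu+J^2$ between the factors of $R(\lambda)-R(\zeta)=(\lambda^2-\zeta^2)R(\zeta)R(\lambda)$. We obtain Vodev's identity
\begin{equation}\label{vodev}
T(\lambda)-T(\zeta)=(\lambda^2-\zeta^2)T(\zeta)ST(\lambda)+M(\lambda)(J-Q^*T(\lambda)),
\end{equation}
where $M(\lambda)=(J-T(\zeta)Q)(T_0(\lambda)-T_0(\zeta))$.

By \eqref{base}, Lemma \ref{free} and Cauchy's estimates, $M$ is holomorphic in a disc of fixed radius about $\sigma_0$, and it is $O(k|\lambda-\zeta|)$ from $H^{-1}_k$ to $H^1_k$. Hence
\begin{equation*}
K(\lambda)=(\lambda^2-\zeta^2)T(\zeta)S-M(\lambda)Q^*
\end{equation*}
is $O(|\lambda-\zeta|)$ on $H^1_k$. Its norm is at most $1/2$ when $\lambda$ and $\zeta$ lie in a smaller disc about $\sigma_0$, whose radius is independent of $\sigma_0$. By \eqref{vodev}, the required continuation is
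\begin{equation*}
T(\lambda)=(1-K(\lambda))^{-1}\big(T(\zeta)+M(\lambda)J\big).\qedhere
\end{equation*}
\end{proof}

The continuations to different discs agree on overlaps, and $T(-\bar\lambda)=T(\lambda)^*$. In each disc, $\|T(\lambda)\|\lesssim k^{-1}$ on $L^2$. So, for some $0<\gamma\le1/2$,
\begin{equation*}
E(\lambda)=\frac{\lambda}{\pi i}\big(T(-\lambda)-T(\lambda)\big)
\end{equation*}
is holomorphic and bounded, as an operator on $L^2$, in the half-strip
\begin{equation*}
\Sigma=\{\Re\lambda>\delta,\ |\Im\lambda|<\gamma\}.
\end{equation*}
If $d$ is odd and \eqref{low} holds, we use the disc about $0$ and then take $\delta$ to be half its radius. In that case we may also take $\Sigma$ to be a full strip $\{|\Im\lambda|<\gamma\}$, on which $E$ is even and $E(0)=0$. Moreover $\mu\mathbf 1_{\{0\}}(P)\mu=\lim_{\varepsilon\downarrow0}\varepsilon^2T(-i\varepsilon)=0$.

For either choice of $\Sigma$, Stone's formula gives
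\begin{equation}\label{stone}
\langle m(\sqrt P)\mu f,\mu g\rangle=\int_0^\infty m(\sigma)\langle E(\sigma)f,g\rangle\,d\sigma,\qquad f,g\in L^2,
\end{equation}
for every bounded Borel function $m$ on $[0,\infty)$ that vanishes outside $\Sigma$.

\section{Time decay estimates}\label{s:time}

Write $H^1=H^1_0(\Omega)$, $H^0=L^2(\Omega)$, and let $H^{-1}$ be the dual of $H^1$. We equip these spaces with the equivalent norms $\|f\|_{H^j}=\|(1+P)^{j/2}f\|$. The operator
\begin{equation*}
Y=\mu^{-1}[P,\mu]=-2\nabla\cdot(\nabla\log\mu)+\text{a bounded function}
\end{equation*}
is bounded from $L^2$ to $H^{-1}$, and $P\mu=\mu(P+Y)$ on $H^1$.

\begin{lemma}\label{integrable}
For $j_1,j_2\in\{0,1\}$ and $f,g\in L^2$, uniformly in $|\beta|<\gamma$,
\begin{equation*}
\int_{\sigma+i\beta\in\Sigma}\langle\sigma\rangle^{-j_1-j_2}\,|\langle E(\sigma+i\beta)f,g\rangle|\,d\sigma\lesssim\|f\|_{H^{-j_1}}\|g\|_{H^{-j_2}}.
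\end{equation*}
\end{lemma}

\begin{proof}
Let $\zeta=\sigma-i\kappa$ with $\kappa\ge1$, and let $s\ge0$. Then $|s^2-\zeta^2|=|s-\zeta||s+\zeta|$ is bounded below both by $\kappa\langle s\rangle$ and by $\langle s-|\sigma|\rangle\langle s\rangle^j\langle\sigma\rangle^{1-j}$, $j=0,1$. By the spectral theorem, $\|R(\zeta)\|_{H^{-1}\to L^2}\le\kappa^{-1}$ and
\begin{equation}\label{square}
\int_\R\langle\sigma\rangle^{2-2j}\|R(\sigma-i\kappa)f\|^2d\sigma\lesssim\|f\|_{H^{-j}}^2,\qquad j=0,1.
\end{equation}
Fix $\kappa_0\ge2$ so that $\|R(\zeta)Y\|\le1/2$ for $\Im\zeta<1-\kappa_0$. In that half-plane $B(\zeta)=(1+R(\zeta)Y)^{-1}R(\zeta)$ is holomorphic, and $v=B(\zeta)f$ lies in $H^1$ and solves $(P+Y-\zeta^2)v=f$. Hence
\begin{equation*}
R(\zeta)\mu f=\mu B(\zeta)f,\qquad\|B(\zeta)f\|\le2\|R(\zeta)f\|.
\end{equation*}
Since $R(\zeta)^*=R(-\bar\zeta)$, for every $m\in C_0^\infty(\Sigma\cap(0,\infty))$ we have
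\begin{equation*}
\langle m(\sqrt P)\mu f,\mu g\rangle=\langle m(\sqrt P)(P-\zeta^2)^2\mu B(\zeta)f,\mu B(-\bar\zeta)g\rangle.
\end{equation*}
Applying \eqref{stone} to both sides, we find that for positive $\lambda\in\Sigma$
\begin{equation}\label{factor}
\langle E(\lambda)f,g\rangle=(\lambda^2-\zeta^2)^2\langle E(\lambda)B(\zeta)f,B(-\bar\zeta)g\rangle.
\end{equation}
Now take $\zeta=\lambda-i\kappa_0$. Both sides of \eqref{factor} are then holomorphic in $\lambda$, so the identity holds on all of $\Sigma$. As $E$ is bounded and $R(\zeta)$ is normal,
\begin{equation*}
|\langle E(\lambda)f,g\rangle|\lesssim\langle\Re\lambda\rangle^2\,\|R(\lambda-i\kappa_0)f\|\,\|R(\lambda-i\kappa_0)g\|.
\end{equation*}
The lemma follows from \eqref{square} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ stand for $\psi_{\delta,t}$, defined below, or for $1$. We have $\|\mu\nabla^\ell u\|\lesssim\|\mu u\|_{H^1}$ for $\ell=0,1$. For data $f\in H^1$ we can write $\mu f=(1+P)^{-1}\mu\tilde f$, where $\tilde f=(1+P+Y)f$ satisfies $\|\tilde f\|_{H^{-1}}\lesssim\|f\|_{H^1}$. So the four terms in \eqref{est1} and \eqref{est2} are controlled by the norms of
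\begin{equation*}
\mu\,m(\sqrt P)\,e_m(t\sqrt P)\,\psi(\sqrt P)\,\mu:H^{-j_1}\to H^{j_2},
\end{equation*}
where $e_m=\cos$ for even $m$, $e_m=\sin$ for odd $m$, and $(m,j_1,j_2)$ is, in turn,
\begin{equation*}
(1,0,0),\qquad\Big(\frac1\lambda,0,1\Big),\qquad\Big(\frac{\lambda}{1+\lambda^2},1,0\Big),\qquad\Big(\frac1{1+\lambda^2},1,1\Big).
\end{equation*}
Take $f,g\in L^2$ with $\|f\|_{H^{-j_1}}=\|g\|_{H^{-j_2}}=1$, and put $h(\lambda)=m(\lambda)\langle E(\lambda)f,g\rangle$. By \eqref{stone}, density and duality, it suffices to prove
\begin{equation}\label{goal}
\Big|\int_0^\infty e_m(t\sigma)\psi(\sigma)h(\sigma)\,d\sigma\Big|\lesssim e^{-c_1t}.
\end{equation}
The function $h$ is holomorphic in $\Sigma$; on the full strip this uses $E(0)=0$. Away from $\lambda=0$ we have $|m(\lambda)|\lesssim\langle\Re\lambda\rangle^{-j_1-j_2}$, so Lemma \ref{integrable} bounds the integrals of $|h|$ along horizontal lines. By Fubini's theorem, the integrals of $|h|$ across $\Sigma$ tend to zero along some sequence of vertical segments going to infinity. We may therefore shift infinite horizontal contours.

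If $d$ is odd, \eqref{low} holds and $\psi=1$, we use the full strip. Then $h$ has the parity of $m$, so the left side of \eqref{goal} equals $\frac12|\int_\R e^{it\sigma}h(\sigma)\,d\sigma|$. Moving the contour to $\Im\lambda=\gamma/2$ proves \eqref{goal}.

For the estimate with a cutoff we use the half-strip. Let $a=3\delta/2$ and $\eta=\min(\delta/4,\gamma/2)$. Choose $\theta\in C_0^\infty((\delta,2\delta);[0,1])$ with $\theta=1$ on $[a-\eta,a+\eta]$, and define
\begin{equation*}
\psi_{\delta,t}(\sigma)=\frac1{Z_t}\int_{-\infty}^\sigma\theta(s)e^{-t(s-a)^2}ds,\qquad Z_t=\int_\R\theta(s)e^{-t(s-a)^2}ds\gtrsim t^{-1/2}.
\end{equation*}
For $s\in\Sigma$, put $I(s)=\int_s^{s+\infty}e^{it\lambda}h(\lambda)\,d\lambda$, integrating along the horizontal ray. Then $I$ is a holomorphic primitive of $-e^{its}h(s)$, and $|I(s)|\lesssim e^{-t\Im s}$. By Fubini's theorem,
\begin{equation*}
\int_0^\infty e^{it\sigma}\psi_{\delta,t}(\sigma)h(\sigma)\,d\sigma=\frac1{Z_t}\int_\delta^{2\delta}\theta(s)e^{-t(s-a)^2}I(s)\,ds.
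\end{equation*}
Replace the segment $[a-\eta,a+\eta]$, where $\theta=1$, by the upper semicircle with that diameter. On the semicircle $0\le\Im s\le1/2$, so
\begin{equation*}
\Re(s-a)^2+\Im s=\eta^2-2(\Im s)^2+\Im s\ge\eta^2 .
\end{equation*}
On the rest of the contour $(s-a)^2\ge\eta^2$. The integral is therefore $O(t^{1/2}e^{-\eta^2t})$. The lower semicircle gives the same bound with $e^{-it\sigma}$ in place of $e^{it\sigma}$. This proves \eqref{goal} with $c_1=\eta^2/2$.
\end{proof}

\appendix

\section{Continuation of the free resolvent}\label{s:free}

\begin{proof}[Proof of Lemma \ref{free}]
Each element of $H^{-1}_k$ has the form $kf_0+\nabla\cdot f_1$, with $\|f_0\|+\|f_1\|$ comparable to its norm. Also $|\nabla\mu|\lesssim\mu$, and $R_0$ commutes with derivatives. It therefore suffices to continue $\mu\partial^\alpha R_0(\lambda)\mu$, for $|\alpha|\le2$, as an operator on $L^2$ of norm $O(k^{|\alpha|-1})$.

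Let $\|f\|=\|g\|=1$. The unitary Fourier transforms $F$ and $G$ of $\mu f$ and $\mu g$ are holomorphic for $|\Im\xi|<c/2$. For $\Im\lambda<0$,
\begin{equation}\label{cauchy}
\langle\partial^\alpha R_0(\lambda)\mu f,\mu g\rangle=\int_0^\infty\frac{A(\sigma)}{\sigma^2-\lambda^2}\,d\sigma,
\end{equation}
where
\begin{equation*}
A(\sigma)=\sigma^{d-1}\int_{\Sph}(i\sigma\omega)^\alpha F(\sigma\omega)\overline{G(\bar\sigma\omega)}\,d\omega .
\end{equation*}
The function $A$ is holomorphic for $|\Im\sigma|<c/2$, and Plancherel's theorem gives $\int_0^\infty\sigma^{-|\alpha|}|A(\sigma)|\,d\sigma\le1$. Put $\gamma=\min(c/8,\delta/4)$.

First let $\sigma_0\ge\delta$, and let $F_n$ be the $n$th radial derivative of $F$. Then
\begin{equation*}
\|F_n\|\le\|\nabla^nF\|=\||x|^n\mu f\|\le n!\,(2/c)^n.
\end{equation*}
Integrating $\partial_\sigma|F_n(\sigma\omega)|^2$ over $\sigma>\sigma_0$, where $\sigma^{d-1}\ge\sigma_0^{d-1}$, we get
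\begin{equation*}
\sigma_0^{d-1}\int_{\Sph}|F_n(\sigma_0\omega)|^2d\omega\le2\|F_n\|\,\|F_{n+1}\|\lesssim(n+1)\big(n!\,(2/c)^n\big)^2.
\end{equation*}
Summing the Taylor series about $\sigma_0$ gives $\|F(\sigma\,\cdot)\|_{L^2(\Sph)}\lesssim\sigma_0^{-(d-1)/2}$ for $|\sigma-\sigma_0|\le2\gamma$. The same holds for $G$, so $|A(\sigma)|\lesssim|\sigma|^{|\alpha|}$ in this disc.

In \eqref{cauchy}, replace the segment $[\sigma_0-2\gamma,\sigma_0+2\gamma]$ by the upper semicircle with that diameter. The new integral is holomorphic in $|\lambda-\sigma_0|<\gamma$, and it agrees with \eqref{cauchy} when $\Im\lambda<0$. On the new contour we have
\begin{equation*}
|\sigma-\lambda|\ge\gamma,\qquad|\sigma+\lambda|\gtrsim k+|\sigma|,\qquad|\sigma|\lesssim k|\sigma-\lambda|.
\end{equation*}
Hence $|\sigma|^{|\alpha|}|\sigma^2-\lambda^2|^{-1}\lesssim k^{|\alpha|-1}$, and the integral is $O(k^{|\alpha|-1})$.

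Now let $d$ be odd and $\sigma_0=0$. The substitution $\omega\mapsto-\omega$ shows that $A$ is even, so \eqref{cauchy} equals
\begin{equation*}
\int_\R\frac{A(\sigma)}{2\sigma}\,\frac{d\sigma}{\sigma-\lambda}.
\end{equation*}
Here $A(\sigma)/\sigma$ is holomorphic at $0$. For $|\sigma|\le2\gamma$, the Cauchy--Schwarz inequality bounds $F(\sigma\omega)$ and $G(\sigma\omega)$, and hence $A(\sigma)$, by a constant. Replacing $[-2\gamma,2\gamma]$ by the upper semicircle gives a bounded continuation to $|\lambda|<\gamma$.
\end{proof}

\end{document}
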